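\documentclass[aps,prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The complete two-body mass relations for excited baryons\\
with arbitrary quark masses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all the relations that two-body quark forces impose on the mass
matrices of a mixed symmetric baryon multiplet, independently of the wave
functions. Spin-orbit and flavor dependent forces are allowed, the orbital
angular momentum is arbitrary, and flavor SU(3) is not assumed. For the $L=1$
$\Lambda$ and $\Sigma$ states there are exactly seven relations. In the SU(3)
limit they reduce to three, one more than was previously found. The third
relation fixes the spin-orbit splitting of the flavor singlets. It leads to
closed formulas for the two nucleon mixing angles, and to a sum rule among
masses alone that holds for every two-body force. Without spin-orbit forces,
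as in the Isgur-Karl model, we treat the spin-spin interaction to all orders.
In each flavor sector we then obtain a product sum rule, an ordering of the
levels, and the spin content of every state in terms of the masses.
\end{abstract}

\maketitle

\section{Introduction}

The fine structure of the orbitally excited baryons depends both on the forces
between quarks and on three-body wave functions which are poorly known.
Relations from which the wave functions drop out are therefore the cleanest
tests of the forces. The standard example is the Isgur-Karl (IK) model
\cite{IK}, whose spin dependence comes from a contact and a tensor
interaction. Galeta, Pirjol and Schat \cite{GPS} matched this model to the
operators of the $1/N_c$ expansion \cite{CCGL} for an arbitrary confining
potential, using permutation group methods \cite{CG,PS07}. They obtained five
relations among the seven masses and two mixing angles of the nonstrange $L=1$
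baryons, at first order in the hyperfine interaction.

The most general result of this kind known to us is due to Pirjol and Schat
\cite{PS09,PS10a}. For arbitrary two-body forces they found two relations: one
among the nonstrange states, and one which gives the spin-averaged singlet mass
in the SU(3) limit. They counted nine free parameters, as many as there are
masses. Willemyns and Schat \cite{WS} obtained a further nonstrange relation
by restricting the forces to gluon and meson exchange forms. Relations for the
strange members of the multiplet are known at first order in SU(3) breaking
\cite{GSS}.

We go beyond these results in three ways.

First, we give necessary and sufficient conditions for the mass matrices of a
multiplet to arise from two-body forces, for any $L\ge1$ and any mass of the
third quark. These are Eqs.~(\ref{r1})--(\ref{r5}).

Second, we show that in the SU(3) limit there are eight free parameters and
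three relations. The additional relation is Eq.~(\ref{C}). With it, general
two-body forces determine both mixing angles through linear mass formulas, as
the IK forces do in Ref.~\cite{GPS}. The nine masses must also satisfy the sum
rule Eq.~(\ref{sumrule}).

Third, we show that the five relations of Ref.~\cite{GPS} hold to all orders
in the contact interaction. We extend the nucleon relations, still to all
orders, to hyperons, heavy baryons and any $L\ge1$. The result is the product
rule Eq.~(\ref{product}) and the level ordering Eq.~(\ref{order}).

The method is to label the quarks by their flavor, as in the $uds$ basis of
Ref.~\cite{IK}. A two-body force, however it depends on flavor, then contains
at most two of the three quark spins. There is one relation for each invariant
operator that contains all three spins, and these relations can be read off
from $3\times3$ matrices.

Sections~\ref{states} and \ref{massop} set up the states and their mass
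operator. The relations for two-body forces are derived in Sec.~\ref{pred},
and the all-order results for the IK model in Sec.~\ref{allorders}.
Section~\ref{nc} explains the difference with the counting of
Ref.~\cite{PS09} through an operator identity valid for all $N_c$.
Section~\ref{concl} summarizes the results and their limits.

\section{The states}
\label{states}

Consider the Hamiltonian
\begin{equation}
H=H_0+\sum_{i<j}V_{ij}\,.
\end{equation}
The term $H_0$ acts only on the coordinates. Its kinetic energies and its
confining potential, which may include three-body terms, are arbitrary. The
operator $V_{ij}$ acts on the coordinates, spins and flavors of two quarks. It
may be nonlocal or momentum dependent, and it includes any one-body terms. We
assume invariance under rotations, time reversal and isospin, and conservation
of flavor. As in Refs.~\cite{GPS,PS09}, the mass operator $M$ is the
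restriction of $H$ to one multiplet of eigenstates of $H_0$.

Let quarks 1 and 2 be $u$ and $d$, and let quark 3 be $s$, $c$ or $b$. The
color state is antisymmetric, so two-body color operators reduce to numbers.
By Fermi statistics, exchanging the flavors of two quarks is the same as
exchanging their coordinates and spins. With the quarks labeled in this way,
$V_{ij}$ therefore acts only on the coordinates and spins of $i$ and $j$.
Isospin symmetry implies that $H$ commutes with the exchange $P_{12}$ of
coordinates and spins. The states with $P_{12}=+1$ and $-1$ have $I=1$ and
$I=0$, and we call them $\Sigma$ and $\Lambda$. Baryons with two identical
quarks, such as $\Xi$, $\Omega_c$ and $\Xi_{cc}$, are described by the
$\Sigma$ sector alone.

The multiplet is built on two orbital states $\lambda$ and $\rho$ with the same
parity and the same $L\ge1$. They are respectively even and odd under
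$1\leftrightarrow2$. For equal masses they form the mixed symmetric doublet of
$S_3$. Otherwise we assume no relation between their energies or wave
functions.

Denote by $e_k$ the spin state with quark $k$ down and the other two up. The
spin quartet and the two spin doublets are specified by their $S_z=\frac12$
members
\begin{equation}\label{chi}
\chi^S=\frac{e_1+e_2+e_3}{\sqrt3}\,,\qquad
\chi^\lambda=\frac{2e_3-e_1-e_2}{\sqrt6}\,,\qquad
\chi^\rho=\frac{e_2-e_1}{\sqrt2}\,.
\end{equation}
Each sector contains one quartet $q$ and two doublets $d$, which we label by
their orbital state:
\begin{equation}\label{basis}
\begin{array}{c|ccc}
 &\quad q\quad&\quad d=\lambda\quad&\quad d=\rho\quad\\ \hline
\Sigma&\lambda\chi^S&\lambda\chi^\lambda&\rho\chi^\rho\\
\Lambda&\rho\chi^S&\lambda\chi^\rho&\rho\chi^\lambda
\end{array}
\end{equation}
The three states mix for $J=L\pm\frac12$. The states with $J=L\pm\frac32$ are
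pure quartets.

In the SU(3) limit the quartets belong to an octet, and the doublets combine as
\begin{equation}\label{su3}
\begin{aligned}
\Sigma:&\quad
|\mathbf{10}\rangle=\frac{\lambda\chi^\lambda+\rho\chi^\rho}{\sqrt2}\,,&
|\mathbf{8}\rangle&=\frac{\lambda\chi^\lambda-\rho\chi^\rho}{\sqrt2}\,,\\
\Lambda:&\quad
|\mathbf{1}\rangle=\frac{\lambda\chi^\rho-\rho\chi^\lambda}{\sqrt2}\,,&
|\mathbf{8}\rangle&=-\frac{\lambda\chi^\rho+\rho\chi^\lambda}{\sqrt2}\,.
\end{aligned}
\end{equation}

\section{The mass operator}
\label{massop}

Expand $M$ in the symmetric traceless tensors built from $\vec L$. Three spins
$\frac12$ support operators of rank at most three, so
\begin{equation}\label{expand}
M=\sum_{\mu,\nu=\lambda,\rho}|\mu\rangle\langle\nu|
\left(W_0+L^aW_1^a+L_2^{ab}W_2^{ab}+L_3^{abc}W_3^{abc}\right)_{\mu\nu}.
\end{equation}
Here $W_k$ is a spin operator of rank $k$, and
$L_2^{ab}=\frac12\{L^a,L^b\}-\frac13L(L+1)\delta^{ab}$. The last term is absent
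for $L=1$.

Let $\hat W_k$ be the $3\times3$ matrix of the component $W_k^{z\cdots z}$
between the states of Eq.~(\ref{chi}). This matrix determines $W_k$, because no
Clebsch-Gordan coefficient $\langle S\frac12;k0|S'\frac12\rangle$ allowed by
the triangle rule vanishes. Time reversal combined with a rotation by $\pi$
about the $y$ axis acts as complex conjugation, for a suitable choice of the
orbital phases. Hence all the $\hat W_k$ are real.

By the Wigner-Eckart theorem, the mass matrices in each sector have the form
\begin{equation}\label{param}
\begin{aligned}
\langle d|M|d'\rangle_J&=D_{dd'}+\xi_J^{1/2}\,G_{dd'}\,,\\
\langle q|M|d\rangle_J&=v_J\,(h_d+\omega_J\,u_d)\,,\\
\langle q|M|q\rangle_J&=E+\xi_J^{3/2}\,g+\beta_J\,t+\gamma_J\,o\,,
\end{aligned}
\end{equation}
where $\xi_J^S=\frac12[J(J+1)-L(L+1)-S(S+1)]$. The amplitudes $D,E$ have rank
zero, $G,h,g$ rank one, $u,t$ rank two, and $o$ rank three. We normalize them
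so that the corresponding entries of $\hat W_1$ are $G/2$, $h$ and $g/2$, and
the doublet-quartet entry of $\hat W_2$ is $u$. The factor $\gamma_J$ will not
be needed. The other factors are listed in Table~\ref{tab1}.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline
$J$&$v_J^2$&$\omega_J$&$\beta_J$\\ \hline
$L+\frac32$&--&--&$\frac12L(2L-1)$\\
$L+\frac12$&$\frac12L(2L+3)$&$\frac12(2L-1)$&$-\frac12(2L-1)(L+3)$\\
$L-\frac12$&$\frac12(L+1)(2L-1)$&$-\frac12(2L+3)$&$-\frac12(2L+3)(L-2)$\\
$L-\frac32$&--&--&$\frac12(L+1)(2L+3)$\\ \hline
\end{tabular}
\caption{The factors in Eq.~(\ref{param}). The phases of the quartet states are
chosen so that $v_J>0$.}
\label{tab1}
\end{table}

To obtain them, let $\vec A$ be the Hermitian vector operator which connects
only a doublet $\chi$ and the quartet, with
$\langle\chi^S|A^z|\chi\rangle=1$. Then $v_J$ is the matrix element of
$\vec L\cdot\vec A$. Acting on the doublet state with $J_z=L+\frac12$ gives
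$v_{L+1/2}^2=L^2+\frac32L$. The trace of $(\vec L\cdot\vec A)^2$ over the
doublet states gives $\sum_J(2J+1)v_J^2=2L(L+1)(2L+1)$, which fixes
$v_{L-1/2}$. Between a doublet and the quartet the commutation relations give
\begin{equation}
L_2^{ab}\{S^a,A^b\}=\{\vec L\cdot\vec S,\vec L\cdot\vec A\}+\vec L\cdot\vec A\,,
\end{equation}
so that $\omega_J=\xi_J^{1/2}+\xi_J^{3/2}+1$. Finally,
$\beta_J=(\xi_J^{3/2})^2+\frac12\xi_J^{3/2}-\frac54L(L+1)$ is the eigenvalue of
$L_2^{ab}S^aS^b$.

The amplitudes carry the same information as the masses and mixing angles. For
$L=1$ each sector has 13 amplitudes, corresponding to seven masses and six
angles. Those that we need are obtained from the mass matrices $M_J$ as
\begin{equation}\label{invert}
\begin{aligned}
D_{dd'}&=\tfrac13(M_{1/2}+2M_{3/2})_{dd'}\,,&
G_{dd'}&=\tfrac23(M_{3/2}-M_{1/2})_{dd'}\,,\\
h_d&=\tfrac16(M_{1/2}+\sqrt{10}\,M_{3/2})_{qd}\,,\quad&
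u_d&=\tfrac1{15}(\sqrt{10}\,M_{3/2}-5M_{1/2})_{qd}\,,\\
g&=\tfrac1{30}(9M_{5/2}-4M_{3/2}-5M_{1/2})_{qq}\,.
\end{aligned}
\end{equation}

So far the two-body nature of the force has not been used. Expand $V_{ij}$ in
the spin operators of the pair $ij$ and take orbital matrix elements. This
shows that every $W_k$ in Eq.~(\ref{expand}) is a sum of terms that contain at
most two quark spins.

Conversely, any invariant $M$ with this property is produced by some two-body
force and some wave functions. Take for $H_0$ a common central field, and let
$\psi_k$ be the product state with quark $k$ in an orbital of angular momentum
$L$ and the other two in an $s$ orbital. Set $\rho=(\psi_1-\psi_2)/\sqrt2$ and
$\lambda=(\psi_1+\psi_2-2\psi_3)/\sqrt6$. An orbital operator of the pair $ij$
can be chosen to annihilate the third $\psi_k$ and to act on $\psi_i,\psi_j$,
including their magnetic quantum numbers, as any matrix $R$. Its matrix between
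$\lambda$ and $\rho$ is $Q^TRQ$, where $Q$ is the $2\times2$ matrix of overlaps
of $(\psi_i,\psi_j)$ with $(\lambda,\rho)$. Since $Q$ is invertible for each
pair, every term of $M$ can be reproduced. Taking the Hermitian part of the
resulting force and averaging it over the symmetries of $M$ leaves $M$
unchanged.

It remains to identify the operators with at most two spins, rank by rank.
\begin{itemize}
\item At rank zero they are $1$ and the three $\vec s_i\cdot\vec s_j$. Their
matrices are real and symmetric. A symmetric $\hat W_0$ has four independent
entries, one for the quartet and three for the doublets, so these four
operators span all of them.
\item At rank one they are $\vec s_k$ and $\vec s_i\times\vec s_j$. On the
states $e_k$,
\begin{equation}
s_k^z=\tfrac12-|e_k\rangle\langle e_k|\,,\qquad
i(\vec s_i\times\vec s_j)^z
=\tfrac12\big(|e_i\rangle\langle e_j|-|e_j\rangle\langle e_i|\big)\,.
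\end{equation}
The cross products span all antisymmetric matrices.
\item At rank two they are the three symmetric traceless products
$s_i^as_j^b$. Their matrices are real and symmetric. A symmetric $\hat W_2$ has
three independent entries, since its doublet block vanishes, so again all are
obtained.
\item At rank three there are none.
\end{itemize}
We have thus proved the following criterion. \emph{A mass operator can arise
from two-body forces if and only if, for all $\mu,\nu$, the matrices
$\hat W_0$ and $\hat W_2$ are symmetric, $\hat W_3$ vanishes, and the symmetric
part of $\hat W_1$ is a combination of $s_1^z,s_2^z,s_3^z$.}

\section{Predictions from two-body forces}
\label{pred}

\subsection{Arbitrary quark masses}

In the basis $(\chi^S,\chi^\lambda,\chi^\rho)$ the combination
$\eta_1(s_1^z+s_2^z)+\eta_2s_3^z+\eta_3(s_1^z-s_2^z)$ has the matrix
\begin{equation}\label{onespin}
\begin{pmatrix}
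\frac16(2\eta_1+\eta_2)&\frac{\sqrt2}{3}(\eta_1-\eta_2)&\sqrt{\frac23}\,\eta_3\\
\frac{\sqrt2}{3}(\eta_1-\eta_2)&\frac16(4\eta_1-\eta_2)&-\frac{1}{\sqrt3}\eta_3\\
\sqrt{\frac23}\,\eta_3&-\frac{1}{\sqrt3}\eta_3&\frac12\eta_2
\end{pmatrix}.
\end{equation}
On the other hand, Eqs.~(\ref{basis}) and (\ref{param}) give
\begin{equation}\label{W1}
(\hat W_1)_{\lambda\lambda}=
\begin{pmatrix}
\frac12g^\Sigma&h^\Sigma_\lambda&0\\
h^\Sigma_\lambda&\frac12G^\Sigma_{\lambda\lambda}&0\\
0&0&\frac12G^\Lambda_{\lambda\lambda}
\end{pmatrix},\qquad
(\hat W_1)_{\lambda\rho}=
\begin{pmatrix}
0&0&h^\Sigma_\rho\\
0&0&\frac12G^\Sigma_{\lambda\rho}\\
h^\Lambda_\lambda&\frac12G^\Lambda_{\lambda\rho}&0
\end{pmatrix}.
\end{equation}
The $\rho\rho$ block follows from the $\lambda\lambda$ block by exchanging the
labels $\Sigma\leftrightarrow\Lambda$ and $\lambda\leftrightarrow\rho$ on the
amplitudes. The $\rho\lambda$ block is the transpose of the $\lambda\rho$ block.

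We equate the symmetric part of each block to Eq.~(\ref{onespin}) and eliminate
the $\eta_i$. This gives two conditions for each diagonal block and one for the
off-diagonal block. At ranks zero and two the diagonal blocks are symmetric by
Hermiticity, and the $\lambda\rho$ block gives one condition at each rank. The
criterion of Sec.~\ref{massop} is therefore equivalent to
\begin{align}
&G^\Sigma_{\lambda\lambda}=g^\Sigma+\sqrt2\,h^\Sigma_\lambda\,,\qquad
G^\Lambda_{\lambda\lambda}=g^\Sigma-\sqrt2\,h^\Sigma_\lambda\,,\label{r1}\\
&G^\Lambda_{\rho\rho}=g^\Lambda+\sqrt2\,h^\Lambda_\rho\,,\qquad
G^\Sigma_{\rho\rho}=g^\Lambda-\sqrt2\,h^\Lambda_\rho\,,\label{r2}\\
&G^\Sigma_{\lambda\rho}+G^\Lambda_{\lambda\rho}
=-\sqrt2\,(h^\Sigma_\rho+h^\Lambda_\lambda)\,,\label{r3}\\
&D^\Sigma_{\lambda\rho}=D^\Lambda_{\lambda\rho}\,,\qquad
u^\Sigma_\rho=u^\Lambda_\lambda\,,\label{r4}\\
&o^\Sigma=o^\Lambda=0\qquad(L\ge2)\,.\label{r5}
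\end{align}
This is our first result. \emph{These relations hold for all two-body forces,
all wave functions and any mass of the third quark. Every other relation with
this generality follows from them.} There are seven for $L=1$ and nine for
$L\ge2$.

The first relation in Eq.~(\ref{r1}) involves only the $\Sigma$ sector, so it
also applies separately to $\Xi$, $\Omega_c$ and $\Xi_{cc}$. The second gives
the spin-orbit amplitude of the $\lambda$ mode of $\Lambda$, $\Lambda_c$ or
$\Lambda_b$ in terms of the corresponding $\Sigma$ states. In quark-diquark
models such as Ref.~\cite{KR}, the same link is made by giving the heavy quark
a common spin-orbit coupling in the two sectors. Here it requires neither a
diquark nor a heavy quark.

\subsection{The SU(3) limit}

With SU(3) symmetry, Eq.~(\ref{su3}) gives for $X=D,G$
\begin{equation}
\begin{aligned}
X^\Sigma_{\lambda\lambda}=X^\Sigma_{\rho\rho}&=\tfrac12(X_8+X_{10})\,,\qquad&
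X^\Sigma_{\lambda\rho}&=\tfrac12(X_{10}-X_8)\,,\\
X^\Lambda_{\lambda\lambda}=X^\Lambda_{\rho\rho}&=\tfrac12(X_8+X_1)\,,&
X^\Lambda_{\lambda\rho}&=\tfrac12(X_8-X_1)\,.
\end{aligned}
\end{equation}
It also gives
$h^\Sigma_\lambda=-h^\Sigma_\rho=-h^\Lambda_\lambda=-h^\Lambda_\rho=h/\sqrt2$,
and likewise for $u$, where $h$ and $u$ are the octet amplitudes.
Equations~(\ref{r1})--(\ref{r4}) then reduce to
\begin{equation}\label{three}
D_1+D_{10}=2D_8\,,\qquad
G_{10}=2g-G_8+2h\,,\qquad
G_1=2g-G_8-2h\,.
\end{equation}
For $L=1$ there are 11 amplitudes, so exactly eight remain free.

We now write Eq.~(\ref{three}) in terms of observables for $L=1$. Denote the
decuplet and singlet masses by $\Delta_J$ and $\Lambda_J$, and the
$J=\frac52$ octet mass by $N_{5/2}$. For $J=\frac12,\frac32$ the lighter octet
state is $\cos\theta_J|d\rangle+\sin\theta_J|q\rangle$. These are the angles
$\theta_{N1},\theta_{N3}$ of Ref.~\cite{GPS}; the phases are compared in
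Sec.~\ref{nc}. Let $\bar N_J$ be the mean of the two octet masses and
$\Delta N_J$ the lighter minus the heavier one. Define
\begin{equation}
C_J=\Delta N_J\cos2\theta_J\,,\qquad
Y_J=\Delta N_J\sin2\theta_J\,,\qquad
B_J=\Lambda_J+\Delta_J\,.
\end{equation}
The $dd$, $qq$ and $qd$ entries of the octet mass matrix are
$\bar N_J+\frac12C_J$, $\bar N_J-\frac12C_J$ and $\frac12Y_J$. Using
Eq.~(\ref{invert}), the three relations become
\begin{align}
B_{1/2}+2B_{3/2}&=2\bar N_{1/2}+4\bar N_{3/2}+C_{1/2}+2C_{3/2}\,,\label{A}\\
2(\Delta_{3/2}-\Delta_{1/2})&=K+\tfrac12(Y_{1/2}+\sqrt{10}\,Y_{3/2})\,,\label{B}\\
2(\Lambda_{3/2}-\Lambda_{1/2})&=K-\tfrac12(Y_{1/2}+\sqrt{10}\,Y_{3/2})\,,\label{C}
\end{align}
with
\begin{equation}
K=6g-3G_8=\tfrac95N_{5/2}+\bar N_{1/2}-\tfrac{14}{5}\bar N_{3/2}
+\tfrac32C_{1/2}-\tfrac35C_{3/2}\,.
\end{equation}
Equation~(\ref{B}) is the first relation of Pirjol and Schat, and agrees term
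by term with Eq.~(15) of Ref.~\cite{PS10a}. Equation~(\ref{A}) fixes the
spin-averaged singlet mass, which is the content of their second relation.
Neither involves the splitting of the singlets. Equation~(\ref{C}) shows that
this splitting is also fixed, by the nucleon masses and angles alone.

The sines cancel in the sum of Eqs.~(\ref{B}) and (\ref{C}). Solving this sum
together with Eq.~(\ref{A}) gives
\begin{align}
\Delta N_{1/2}\cos2\theta_{1/2}&=
\tfrac1{18}\big(16B_{3/2}-7B_{1/2}+16\bar N_{3/2}-16\bar N_{1/2}\big)
-N_{5/2}\,,\label{cos1}\\
\Delta N_{3/2}\cos2\theta_{3/2}&=
\tfrac1{36}\big(20B_{3/2}+25B_{1/2}-88\bar N_{3/2}-20\bar N_{1/2}\big)
+\tfrac12N_{5/2}\,.\label{cos3}
\end{align}
Thus $C_{1/2}$ and $C_{3/2}$ are linear functions of the masses. The difference
of Eqs.~(\ref{B}) and (\ref{C}) now becomes a relation among masses only,
\begin{equation}\label{sumrule}
\begin{split}
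\pm\sqrt{(\Delta N_{1/2})^2-C_{1/2}^2}\,\pm\,&
\sqrt{10\big[(\Delta N_{3/2})^2-C_{3/2}^2\big]}\\
&=2\big[(\Delta_{3/2}-\Delta_{1/2})-(\Lambda_{3/2}-\Lambda_{1/2})\big]\,.
\end{split}
\end{equation}
All these steps are reversible, which gives our second result. \emph{Nine
masses can be produced by SU(3) symmetric two-body forces if and only if both
square roots are real and Eq.~(\ref{sumrule}) holds for some choice of the two
signs.} The signs are those of $Y_{1/2}$ and $Y_{3/2}$, and they complete the
determination of the angles.

As an illustration we use the masses adopted in Ref.~\cite{GPS}. In MeV they
are $1535\pm10$ and $1658\pm13$ for $J=\frac12$, $1520\pm5$ and $1700\pm50$
for $J=\frac32$, and $1675\pm5$ for $J=\frac52$ \cite{PDG}. Decays and
photoproduction give $\theta_{1/2}=0.39\pm0.11$ and
$\theta_{3/2}=2.82\pm0.11$ \cite{decays,PS10b}. With errors added in
quadrature, Eq.~(\ref{C}) gives
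\begin{equation}
\Lambda_{3/2}-\Lambda_{1/2}=-34\pm60\ \mbox{MeV}\,.
\end{equation}
The observed $\Lambda(1520)-\Lambda(1405)$ splitting is about $115$ MeV. This
comparison ignores SU(3) breaking and the $\bar KN$ threshold, so it does not
establish a three-body force. It does show that the singlet splitting cannot be
adjusted freely by adding flavor dependent two-body forces. A cleaner test of
Eq.~(\ref{sumrule}) is offered by lattice spectra at the SU(3) symmetric point
\cite{Edwards,FG}, where masses are available and decay amplitudes are not. We
have not carried out that test.

\section{The Isgur-Karl model to all orders in the spin-spin force}
\label{allorders}

The spin-spin force splits the nucleon from the $\Delta$ by about 300 MeV,
which is not small compared with the orbital excitation energy. When spin-orbit
forces are absent it need not be treated as a perturbation. Write
\begin{equation}
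H=H_s+V_T\,,
\end{equation}
where $H_s$ commutes with $\vec L$ and $\vec S$ separately, and $V_T$ has rank
two in both orbital and spin space. In the IK model $H_s$ contains $H_0$ and the
regularized contact term, and $V_T$ is the tensor force. Until we come to the
$\Delta$ states, both may also contain flavor dependent and three-body terms.

We now build the multiplet from exact eigenstates of $H_s$: one quartet and $n$
doublets with the same $L\ge1$, parity and flavor. Their wave functions need
not be related in any way. For the nucleon $n=1$, and for $\Lambda$, $\Sigma$,
$\Xi$ and their heavy analogues $n=2$. The mass operator is the restriction of
$H$ to these states. Only the tensor couplings to states outside the multiplet
are neglected.

\subsection{The product rule and the level ordering}

The Wigner-Eckart theorem still gives Eq.~(\ref{param}), now with $D$ diagonal
and $G=h=g=o=0$. The mass matrices for $J=L\pm\frac12$ are
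\begin{equation}\label{Mpm}
M_\pm=\begin{pmatrix}D&\alpha_\pm u\\ \alpha_\pm u^T&E+\beta_\pm t\end{pmatrix},
\qquad
\kappa\equiv\frac{\alpha_-^2}{\alpha_+^2}=\frac{(L+1)(2L+3)}{L(2L-1)}>1\,,
\end{equation}
where $\alpha_\pm=v_\pm\omega_\pm$. Denote their eigenvalues by
$m_1^\pm\le\dots\le m_{n+1}^\pm$, and the pure quartet masses by
$m_{L\pm3/2}$. Table~\ref{tab1} gives
\begin{equation}\label{trace}
\sum_i(m_i^+-m_i^-)=-\tfrac32(2L+1)\,t\,.
\end{equation}
For $L\ge2$ the right-hand side is also the splitting of the pure quartets, so
\begin{equation}\label{linear}
m_{L+3/2}-m_{L-3/2}=\sum_i(m_i^+-m_i^-)\,.
\end{equation}

Let $p_\pm(z)=\det(z-M_\pm)$ and $d(z)=\det(z-D)$. Expanding the determinant,
\begin{equation}\label{f}
f_\pm(z)\equiv\frac{p_\pm(z)}{d(z)}
=z-E-\beta_\pm t-\alpha_\pm^2\sum_{j=1}^n\frac{u_j^2}{z-D_j}\,.
\end{equation}
All the mixing amplitudes cancel in $\kappa f_+-f_-$. This leaves the polynomial
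identity
\begin{equation}\label{key}
\kappa\,p_+(z)-p_-(z)=(\kappa-1)(z-M_*)\,d(z)\,,
\end{equation}
with $M_*=E+t(\kappa\beta_+-\beta_-)/(\kappa-1)=E-\frac12(2L-1)(2L+3)t$. By
Eq.~(\ref{trace}), $M_*$ is a combination of physical masses,
\begin{equation}\label{Mstar}
M_*=m_{L+3/2}+\frac{(L+1)(2L-1)}{2L+1}\sum_i(m_i^+-m_i^-)\,.
\end{equation}
Setting $z=M_*$ in Eq.~(\ref{key}) gives the product rule
\begin{equation}\label{product}
\prod_{i=1}^{n+1}(M_*-m_i^-)=\kappa\prod_{i=1}^{n+1}(M_*-m_i^+)\,.
\end{equation}
For $L=1$ one has $\kappa=10$, and the coefficient in Eq.~(\ref{Mstar}) is
$\frac23$.

The same identity orders the levels. Suppose first that the $D_j$ are distinct
and all $u_j\neq0$. The $D_j$ cut the real line into $n+1$ intervals, and on
each of them $f_\pm$ increases from $-\infty$ to $+\infty$. Hence $m_i^+$ and
$m_i^-$ both lie in the $i$th interval. Equation~(\ref{key}) gives
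$f_-(m_i^+)=-(\kappa-1)(m_i^+-M_*)$. Since $f_-$ is increasing and vanishes at
$m_i^-$, the differences $m_i^--m_i^+$ and $m_i^+-M_*$ have the same sign. Thus
\begin{equation}\label{order}
(m_i^--m_i^+)(m_i^+-M_*)\ge0\,,\qquad
\max(m_i^-,m_i^+)\le\min(m_{i+1}^-,m_{i+1}^+)\,.
\end{equation}
By continuity these inequalities hold for all $D$ and $u$. The levels form
pairs that do not overlap, and in each pair the state with $J=L+\frac12$ lies
between its partner and $M_*$.

The probability $Z_i^\pm$ of finding the quartet in a nondegenerate eigenstate
is the residue of $\langle q|(z-M_\pm)^{-1}|q\rangle=d(z)/p_\pm(z)$, a standard
identity reviewed in Ref.~\cite{DPTZ}. Eliminating $d$ with Eq.~(\ref{key})
gives, for $m_i^\pm\ne M_*$,
\begin{equation}\label{Z}
\begin{aligned}
Z_i^-&=\frac{\kappa}{\kappa-1}\,\frac{m_i^--m_i^+}{m_i^--M_*}
\prod_{j\ne i}\frac{m_i^--m_j^+}{m_i^--m_j^-}\,,\\
Z_i^+&=\frac{1}{\kappa-1}\,\frac{m_i^--m_i^+}{m_i^+-M_*}
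\prod_{j\ne i}\frac{m_i^+-m_j^-}{m_i^+-m_j^+}\,.
\end{aligned}
\end{equation}

These conditions are also sufficient, as we show with the usual reconstruction
of a bordered matrix from interlacing spectra \cite{BG}. Take masses that obey
Eq.~(\ref{product}), Eq.~(\ref{linear}) if $L\ge2$, and Eq.~(\ref{order}) with
strict inequalities. Because of the product rule, Eq.~(\ref{key}) defines a
monic polynomial $d$ of degree $n$. The ordering makes every factor in $Z_i^-$
positive. Therefore $d/p_-=\sum_iZ_i^-/(z-m_i^-)$ decreases between its poles
and has $n$ simple real zeros $D_j$. Its inverse is
\begin{equation}
\frac{p_-(z)}{d(z)}=z-z_0-\sum_{j=1}^n\frac{r_j}{z-D_j}\,,\qquad r_j>0\,.
\end{equation}
Choose $u_j=\sqrt{r_j}/\alpha_-$. Fix $E$ and $t$ from $E+\beta_-t=z_0$ and
$E-\frac12(2L-1)(2L+3)t=M_*$, which are independent equations. Then $M_-$ has
the prescribed spectrum. So does $M_+$, by Eq.~(\ref{key}), and
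Eqs.~(\ref{Mstar}) and (\ref{linear}) return the pure quartet masses.

This is our third result. \emph{Without spin-orbit forces,
Eqs.~(\ref{linear}), (\ref{product}), (\ref{order}) and (\ref{Z}) hold to all
orders in the spin-spin force and in the quark mass differences. Every spectrum
that satisfies the mass relations and the strict ordering is produced by mass
matrices of the form Eq.~(\ref{Mpm}).}

For the $L=1$ nucleons, the relations (I)--(III) of Ref.~\cite{GPS} state that
$g$, $G$ and $h$ vanish, so they too hold to all orders in $H_s$. In this case
the product rule is what remains of them after the two angles are eliminated.

The oscillator model provides a check. Let $\delta$ be the ground state
$\Delta-N$ splitting, and measure masses in units of $\delta/4$ from
$\Delta_J-\delta/4$. The mass matrices of Refs.~\cite{IK,GPS} give
$p_-=z^2+z-1$, $p_+=z^2-\frac45z-\frac{19}{10}$ and $N_{5/2}=\frac45$. Then
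$M_*=2$, and Eq.~(\ref{product}) reads $5=10\times\frac12$. Also
$Z_1^-=(5-\sqrt5)/10=\sin^231.7^\circ$, the known IK value.

With the physical masses quoted above, $M_*=1693\pm36$ MeV.
Equation~(\ref{order}) then requires the $N(1535)$ to be no heavier than the
$N(1520)$, for any confining potential and any strength of the spin-spin force.
The central values have the opposite order, by $15\pm11$ MeV. The best fit of
Ref.~\cite{GPS} places both states at 1523 MeV, on the boundary of this
inequality.

\subsection{The $\Delta$ states}

The tensor force has no matrix element within a spin doublet, so
$\Delta_{1/2}=\Delta_{3/2}\equiv\Delta$. The fifth relation of Ref.~\cite{GPS}
states that $\Delta$ equals the nucleon quartet energy, which by
Eq.~(\ref{trace}) is
\begin{equation}
E=N_{5/2}+\tfrac29(\bar N_{3/2}-\bar N_{1/2})\,.
\end{equation}
This compares two different eigenstates of $H_s$ and needs a separate argument.

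Let $H_s$ be $H_0$ plus scalar two-body forces. Denote by $U^{s\tau}$ the force
between quarks 1 and 2 when they have total spin $s$ and isospin $\tau$. Let
$\phi^{S},\phi^\lambda,\phi^\rho$ be the isospin analogues of Eq.~(\ref{chi}).
By Fermi statistics, the most general states with $(S,I)=(\frac32,\frac12)$ and
$(\frac12,\frac32)$ are
\begin{equation}
\chi^S\,\frac{\psi_\lambda\phi^\lambda+\psi_\rho\phi^\rho}{\sqrt2}\,,\qquad
\phi^S\,\frac{\psi_\lambda\chi^\lambda+\psi_\rho\chi^\rho}{\sqrt2}\,,
\end{equation}
where $\psi=(\psi_\lambda,\psi_\rho)$ is any normalized mixed symmetric orbital
doublet. In the first state
\begin{equation}
\langle H_s\rangle=\langle\psi_\lambda|H_0|\psi_\lambda\rangle
+\tfrac32\langle\psi_\lambda|U^{11}|\psi_\lambda\rangle
+\tfrac32\langle\psi_\rho|U^{10}|\psi_\rho\rangle\,.
\end{equation}
In the second, $U^{10}$ is replaced by $U^{01}$. The two energy functionals
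differ by
$\epsilon[\psi]=\frac32\langle\psi_\rho|U^{10}-U^{01}|\psi_\rho\rangle$. Let
$\psi_N$ and $\psi_\Delta$ be their minimizers with $L=1$ and negative parity.
Using each as a trial function for the other functional, we obtain
\begin{equation}\label{Delta}
\epsilon[\psi_N]\ \le\
N_{5/2}+\tfrac29(\bar N_{3/2}-\bar N_{1/2})-\Delta
\ \le\ \epsilon[\psi_\Delta]\,.
\end{equation}

The function $\psi_\rho$ contains only odd partial waves of the pair 12. If the
contact force is regularized so that it acts only in $s$ waves, like the delta
function itself, then $\epsilon=0$ and the fifth relation is exact in the
contact coupling. The same is true for a force
$f(r)\,\vec s_1\cdot\vec s_2\;\vec\tau_1\cdot\vec\tau_2$ of any range, where
$\vec\tau$ are the isospin matrices, since then $U^{10}=U^{01}$. For a smeared
force $f(r)\,\vec s_1\cdot\vec s_2$ with $f\ge0$ one has $U^{10}-U^{01}=f$, and
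the relation becomes the bound $\Delta\le E$. The first-order versions of these
statements are in Ref.~\cite{PS10b}.

\section{Relation to the $1/N_c$ expansion}
\label{nc}

In the $1/N_c$ expansion the mass operator acts on spin-flavor states $\Phi$,
made of an excited quark $x$ and a symmetric core $c$ \cite{CCGL}.
References~\cite{PS09,PS10a} match the two-body spin-orbit forces onto the four
operators of Table~\ref{tab2} and count their coefficients as independent. We
now show that only three of them are.

The sum of all spin-flavor transpositions equals $\frac12(N_c-1)(N_c-2)-1$ on
the representation $[N_c-1,1]$. The transpositions within the core contribute
$\frac12(N_c-1)(N_c-2)$. Hence $\mathcal P=\sum_{j\in c}P_{xj}$ satisfies
$\mathcal P\Phi=-\Phi$, which is the quadratic Casimir rule of
Ref.~\cite{CCGL}. Since $\vec s_jP_{xj}=P_{xj}\vec s_x$, between such states
\begin{equation}
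\sum_{j\in c}(\vec s_x+\vec s_j)P_{xj}=\{\vec s_x,\mathcal P\}=-2\vec s_x\,.
\end{equation}
The operator $\vec s_x+\vec s_j$ annihilates the spin singlet. On the left-hand
side we may therefore replace $P_{xj}$ by the flavor exchange
$2t_x^at_j^a+1/F$, where $F$ is the number of flavors. With
$g_x^{ia}=s_x^it_x^a$ and $G_c^{ia}=\sum_{j\in c}s_j^it_j^a$, the result is
\begin{equation}\label{identity}
\langle\Phi'|\,t_x^aG_c^{ia}+g_x^{ia}T_c^a\,|\Phi\rangle
=-\frac{1}{2F}\langle\Phi'|\,(N_c+2F-1)\,s_x^i+S_c^i\,|\Phi\rangle\,.
\end{equation}
This holds for all $N_c$ and $F$ and for every member of the multiplet,
including the singlets. It lowers the rank nine quoted in Ref.~\cite{PS09} to
eight, and leaves the two relations found there intact. The number eight agrees
with the basis of Ref.~\cite{GSS}, in which three of the eleven SU(3) invariant
operators are three-body operators.

\begin{table}[t]
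\begin{tabular}{|c|ccccc|}
\hline
 &$\quad G_1\quad$&$\quad G_{10}\quad$&$\quad G_8\quad$&$\quad g\quad$&$\quad h\quad$\\ \hline
$\vec L\cdot\vec S_c$&$0$&$4/3$&$2/3$&$2/3$&$1/3$\\
$\vec L\cdot\vec s_x$&$1$&$-1/3$&$1/3$&$1/3$&$-1/3$\\
$L^it_x^aG_c^{ia}$&$0$&$4/9$&$-7/9$&$-5/18$&$1/9$\\
$L^ig_x^{ia}T_c^a$&$-4/3$&$-2/9$&$2/9$&$-5/18$&$5/18$\\ \hline
\end{tabular}
\caption{Amplitudes of the spin-orbit operators of Ref.~\cite{PS09} for
$N_c=F=3$.}
\label{tab2}
\end{table}

As a direct check, take $N_c=F=3$ and $x=3$, with $\phi$ now denoting SU(3)
flavor states. The states $\Phi$ are the coefficients of $\lambda$ in the full
wave functions that correspond to Eq.~(\ref{su3}). They are $\phi^A\chi^\rho$
for the singlet, $\phi^S\chi^\lambda$ for the decuplet, and
$(\phi^\lambda\chi^\lambda-\phi^\rho\chi^\rho)/\sqrt2$ and $\phi^\lambda\chi^S$
for the two octets. With Eq.~(\ref{onespin}) they give Table~\ref{tab2}. Each
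row satisfies both spin-orbit relations in Eq.~(\ref{three}), and the rows are
related by Eq.~(\ref{identity}).

The entry $h=-\frac13$ of the second row also implies that
$L_2^{ab}\{s_x^a,S_c^b\}$ has $u=-\frac13$. Its mixing elements are then
$\frac56$ for $J=\frac12$ and $-\frac{\sqrt{10}}{12}$ for $J=\frac32$. These
are the values in Ref.~\cite{GPS}, so the phase conventions agree.

Finally, Sec.~\ref{allorders} shows that the nonstrange IK mass operator of
Ref.~\cite{GPS},
\begin{equation}
M=c_0+aS_c^2+b\,L_2^{ab}\{S_c^a,S_c^b\}+c\,L_2^{ab}\{s_x^a,S_c^b\}\,,
\end{equation}
keeps its form to all orders in an $s$-wave contact force. Comparing its matrix
elements with Eq.~(\ref{Mpm}) for $n=L=1$ gives
\begin{equation}
c_0=2D-E\,,\qquad a=E-D\,,\qquad b=\tfrac12t+u\,,\qquad c=t-u\,.
\end{equation}
Here $D$ and $E$ are exact eigenvalues of $H_s$, and $t,u$ are tensor
amplitudes between its exact eigenstates. Iterating the contact force changes
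these four coefficients and generates no new operator.

\section{Conclusions}
\label{concl}

The absence of three-spin operators accounts for everything that general
two-body forces predict for a mixed symmetric multiplet independently of the
wave functions. It gives Eqs.~(\ref{r1})--(\ref{r5}), which are necessary and
sufficient and involve no expansion in the quark mass difference. In the SU(3)
limit they add a third relation to the two of Ref.~\cite{PS09}. The mixing
angles then follow from the masses, and the masses obey Eq.~(\ref{sumrule}).

For Isgur-Karl forces the spin-spin interaction can be included exactly. The
five relations of Ref.~\cite{GPS} survive for an $s$-wave contact force, and
each of the flavor sectors considered obeys a product rule and a definite level
ordering.

Like the earlier relations, ours concern a mass operator restricted to one
multiplet. Section~\ref{pred} neglects the mixing with other multiplets caused
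by $V_{ij}$, while Sec.~\ref{allorders} neglects only that caused by the tensor
force. Meson-baryon channels are not included. A violation of
Eqs.~(\ref{r1})--(\ref{r5}) would show that the effective mass operator
contains three-spin terms, which could come from a three-body force or from
these neglected couplings.

\end{document}
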